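\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{contribution}{Contribution}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Ltwo}{\mathcal L^2(\Gamma)}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}

\title{A resolvent proof of invariance for regeneration-enriched
Markov processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Restore process follows a given Markov process and, at a
state-dependent rate, restarts from a fixed distribution. Wang, Pollock,
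Roberts and Steinsaltz showed how to choose the rate so that a prescribed
target is invariant, with separate proofs for symmetric diffusions and for
jump processes. We derive both results from one short calculation with
resolvents. It uses neither the generator of the Restore process nor that
of the killed process. The hypotheses become weaker as well: the
$\mathcal L^1$-domain and moment conditions for diffusions, and the second
moment condition for jump processes, are not needed.
\end{abstract}

\section{Introduction}

Let $Y$ be a Markov process on a space $E$, with generator $Q$. Given a
\emph{regeneration rate} $\kappa:E\to[0,\infty)$ and a \emph{regeneration
distribution} $\mu$, the \emph{Restore process} $X$ moves like $Y$, except
that at rate $\kappa(X_t)$ it jumps to a fresh draw from $\mu$. With
$\mu[u]:=\int u\dd\mu$, its generator is formally
\[
  Lu=Qu+\kappa\,(\mu[u]-u).
\]
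The main result of \citet{WPRS} is that, under regularity conditions, a
target density $\pi$ is invariant for $X$ if, for some constant $C>0$,
\begin{equation}\label{eq:formal}
  \kappa\pi=Q^*\pi+C\mu .
\end{equation}

It is easy to check formally that \eqref{eq:formal} gives $\pi[Lu]=0$. This
alone does not imply invariance (see Section~\ref{sec:counter}), and when
$\kappa$ is unbounded a core for $L$ is hard to find. \citet{WPRS}
therefore differentiate $t\mapsto\E_\pi[f(X_t)]$ directly. For diffusions,
they obtain the Markov property of $X$ from the theory of right processes
\citep{Sharpe}, and the $\mathcal L^1$ and $\mathcal L^2$ generators of the
killed process from the Feynman--Kac theory of \citet{DvC}. They then
compute the density of the first regeneration time, differentiate that
density under a moment condition, and use two renewal equations to justify
Leibniz's rule. Jump processes receive a different argument, and the authors
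list the absence of a unified proof among their open problems.

In later work, \citet{McKimm} build an adaptive sampler on this invariance
theorem. \citet{Holl} approaches invariance for general concatenations of
Markov processes by identifying their generators; see \citet{HSS} for an
application to rendering. The case of a constant rate was treated earlier
by \citet{APZ}.

Our proof rests on two classical identities, both proved below. The first
is the resolvent form of the Feynman--Kac formula, which goes back to
\citet{Kac}; see \citet{FP}. The second is the decomposition at the first
regeneration. It is the Laplace transform of the renewal equation used by
\citet{WPRS}, and such decompositions are standard for resurrected and
concatenated processes \citep{Doob,Sharpe}. Describing the invariant law
through the occupation measure of one lifetime is also an old idea; see
\citet[Chapter~VI]{Asmussen} and \citet{WS}. What we add is a way of
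combining these ingredients. Once \eqref{eq:formal} is written in terms of
the resolvent of $Y$, the terms containing $\kappa$ are automatically
finite, and they cancel.

\subsection{Summary of results}

Section~\ref{sec:process} defines the process and proves the two
identities. Section~\ref{sec:invariance} contains the following results.

\begin{contribution}[General dynamics: Theorem~\ref{thm:main}]
If \eqref{eq:formal} holds when tested against the range of the resolvent
of $Y$, then $\pi$ is invariant for $X$.
\end{contribution}

\begin{contribution}[Diffusions and jump processes:
Theorems~\ref{thm:diffusion} and~\ref{thm:jump}]
The two invariance theorems of \citet[Theorems~16 and~22]{WPRS} follow,
under weaker assumptions. The condition is checked by integrating by parts
for diffusions, and by conditioning on the first jump for jump processes.
\end{contribution}

No result of \citet{WPRS} is used. Section~\ref{sec:examples} gives two
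examples concerning the hypotheses, and Section~\ref{sec:conclusions}
concludes. The Appendix proves a converse to Theorem~\ref{thm:main}, on
which nothing else depends.

\section{The Restore process}\label{sec:process}

Let $E$ be a metrizable space with its Borel $\sigma$-algebra; this includes
the Radon spaces of \citet{Sharpe}. Let $Y$ be a time-homogeneous Markov
process on $E$, with right-continuous paths defined for all $t\ge0$ and
with laws $\P^0_x$ depending measurably on the starting point. Let $\mu$ be
a probability measure on $E$. Let $\kappa:E\to[0,\infty)$ be measurable and
such that, almost surely under each $\P_x^0$,
\begin{equation}\label{eq:K}
  K_t:=\int_0^t\kappa(Y_s)\dd s<\infty\qquad\text{for all }t\ge0 .
\end{equation}
The \emph{lifetime} is $\tau:=\inf\{t:K_t\ge\xi\}\in(0,\infty]$, where
$\xi\sim\mathrm{Exp}(1)$ is independent of $Y$. Thus
$\P^0_x(\tau>t\mid Y)=\e^{-K_t}$.

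Take independent copies $(Y^{(i)},\tau^{(i)})_{i\ge0}$ of $(Y,\tau)$, with
$Y^{(0)}$ started at $x$ and the others started from $\mu$. Put
$T_n:=\sum_{i<n}\tau^{(i)}$ and
\[
  X_t:=Y^{(n)}_{t-T_n},\qquad T_n\le t<T_{n+1}.
\]
The $\tau^{(i)}$ with $i\ge1$ are positive and i.i.d., so $T_n\to\infty$
almost surely. Hence $X$ is defined at all times and is right-continuous.
Write $\P_x$ for its law, and $\P_\pi:=\int\pi(\mathrm dx)\,\P_x$. A
probability measure $\pi$ is \emph{invariant} if, under $\P_\pi$, $X_t$ has
law $\pi$ for every $t\ge0$.

For $\alpha>0$ and measurable $f\ge0$, define the resolvents of $Y$, of $Y$
killed at $\tau$, and of $X$:
\begin{align*}
  Uf(x)&:=\E^0_x\int_0^\infty\e^{-\alpha t}f(Y_t)\dd t,\\
  Gf(x)&:=\E^0_x\int_0^\tau\e^{-\alpha t}f(Y_t)\dd t
         =\E^0_x\int_0^\infty\e^{-\alpha t-K_t}f(Y_t)\dd t,\\
  Rf(x)&:=\E_x\int_0^\infty\e^{-\alpha t}f(X_t)\dd t .
\end{align*}
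We suppress $\alpha$ in the notation. All three functions are bounded by
$\|f\|_\infty/\alpha$.

\begin{lemma}[Resolvent identities]\label{lem:identities}
For bounded measurable $f\ge0$,
\begin{align}
  Uf&=Gf+U(\kappa\,Gf),\label{eq:kac}\\
  Rf&=Gf+(1-\alpha G1)\,\mu[Rf].\label{eq:renewal}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:K}, the map $s\mapsto\e^{-(K_t-K_s)}$ is absolutely continuous
on $[0,t]$, so
\[
  1=\e^{-K_t}+\int_0^t\kappa(Y_s)\,\e^{-(K_t-K_s)}\dd s .
\]
Multiply by $\e^{-\alpha t}f(Y_t)$, integrate over $t$ and take
expectations. By Tonelli's theorem,
\[
  Uf(x)=Gf(x)+\int_0^\infty\!\e^{-\alpha s}\,\E^0_x\Big[\kappa(Y_s)
  \int_s^\infty\!\e^{-\alpha(t-s)-(K_t-K_s)}f(Y_t)\dd t\Big]\dd s .
\]
The Markov property at the fixed time $s$ replaces the inner integral by
$Gf(Y_s)$, which gives \eqref{eq:kac}.

For \eqref{eq:renewal}, split the integral defining $Rf(x)$ at $T_1$. The
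part before $T_1$ contributes $Gf(x)$. The copies with $i\ge1$ are
independent of $T_1$ and form a process with law $\P_\mu$, so the remainder
contributes $\E^0_x[\e^{-\alpha\tau}]\,\mu[Rf]$, where $\e^{-\infty}:=0$.
Finally, $\E_x^0[\e^{-\alpha\tau}]=1-\alpha G1(x)$.
\end{proof}

\section{Invariance}\label{sec:invariance}

Tested against a function $u$, equation \eqref{eq:formal} reads
$\pi[\kappa u]=\pi[Qu]+C\mu[u]$. For $u=Uf$ one has, formally,
$Qu=\alpha u-f$. This suggests the following version of \eqref{eq:formal},
in which no generator appears.

\begin{theorem}[Invariance]\label{thm:main}
Let $\pi$ be a probability measure on $E$ and let $C\in[0,\infty)$. Suppose
that for every $\alpha>0$ and every bounded measurable $f\ge0$,
\begin{equation}\label{eq:balance}
  \pi[f]+\pi[\kappa\,Uf]=\alpha\pi[Uf]+C\mu[Uf].
\end{equation}
Then $\pi$ is invariant for $X$.
\end{theorem}

\begin{proof}
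By monotone convergence, \eqref{eq:balance} holds for all measurable
$f\ge0$, with the convention $0\cdot\infty=0$. Fix $\alpha>0$ and a bounded
measurable $f\ge0$, and put
\[
  \nu:=\alpha\pi+C\mu,\qquad g:=\kappa\,Gf .
\]
Apply \eqref{eq:balance} to $f$ and to $g$:
\[
  \pi[f]+\pi[\kappa\,Uf]=\nu[Uf],\qquad \pi[g]+\pi[\kappa\,Ug]=\nu[Ug].
\]
By \eqref{eq:kac}, $Ug\le Uf\le\|f\|_\infty/\alpha$. Both right-hand sides
are therefore finite, and so are all the nonnegative terms on the left.
Again by \eqref{eq:kac}, $Uf-Ug=Gf$, whence $\kappa(Uf-Ug)=g$. Subtracting
the two equations leaves
\begin{equation}\label{eq:key}
  \pi[f]=\nu[Gf].
\end{equation}
The case $f=1$ gives $\nu[1-\alpha G1]=(\alpha+C)-\alpha=C$. Integrating
\eqref{eq:renewal} against $\nu$, we obtain
\[
  \alpha\pi[Rf]+C\mu[Rf]=\pi[f]+C\mu[Rf].
\]
Hence $\alpha\pi[Rf]=\pi[f]$, that is,
\[
  \int_0^\infty\e^{-\alpha t}\big(\E_\pi[f(X_t)]-\pi[f]\big)\dd t=0
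  \qquad\text{for all }\alpha>0 .
\]
If $f$ is also continuous, the bracket is bounded and right-continuous in
$t$, so it vanishes identically by uniqueness of Laplace transforms. Such
functions $f$ determine Borel probability measures on $E$.
\end{proof}

\begin{remark}
Identity \eqref{eq:key} is the resolvent form of the equation
$L^\kappa\pi=C\mu$ of \citet{WPRS}, where $-L^\kappa$ generates the killed
process. They assume that equation in $\mathcal L^1$, whereas here
\eqref{eq:key} is derived. If $\tau<\infty$ almost surely when $Y_0\sim\pi$,
then letting $\alpha\downarrow0$ in \eqref{eq:key} gives the familiar
formulae $\pi[f]=C\,\E^0_\mu\int_0^\tau f(Y_t)\dd t$ and
$C=1/\E_\mu^0[\tau]$. The theorem itself requires neither finite lifetimes
nor irreducibility.
\end{remark}

Condition \eqref{eq:balance} is also necessary; see
Proposition~\ref{prop:converse}. We now check it in the two settings of
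\citet{WPRS}, using the same symbol for a measure and for its density.

\subsection{Symmetric diffusions}

Let $A:\R^d\to\R$ be smooth, let $B$ be a standard Brownian motion, and
consider
\begin{equation}\label{eq:sde}
  \mathrm dY_t=\nabla A(Y_t)\dd t+\mathrm dB_t .
\end{equation}
Put $\gamma:=\e^{2A}$ and $\Gamma(\mathrm dx):=\gamma(x)\dd x$, and write
$\langle\cdot,\cdot\rangle$ for the inner product of $\Ltwo$. For
$u\in C^2(\R^d)$, let
\begin{equation}\label{eq:div}
  Qu:=\tfrac12\Delta u+\nabla A\cdot\nabla u
     =\frac1{2\gamma}\,\nabla\cdot(\gamma\nabla u).
\end{equation}

\begin{assumption}[Underlying process]\label{ass:process}
For each starting point, \eqref{eq:sde} has a unique weak solution, defined
for all times. Its transition semigroup $(S_t)$ is symmetric with respect
to $\Gamma$.
\end{assumption}

We recall the standard consequences. By Jensen's inequality and symmetry,
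each $S_t$ is a contraction on $\Ltwo$. For $\phi\in C_c^\infty(\R^d)$,
It\^o's formula gives $S_t\phi-\phi=\int_0^tS_sQ\phi\dd s$. So $(S_t)$ is
strongly continuous on $\Ltwo$, and its generator $Q_2$ is symmetric and
agrees with $Q$ on $C_c^\infty(\R^d)$. As for any strongly continuous
contraction semigroup, $f\in\Ltwo$ implies $Uf\in\Dom(Q_2)$ and
$Q_2Uf=\alpha Uf-f$ \citep[Chapter~1, Proposition~2.1]{EK}.

\begin{assumption}[Densities and rate]\label{ass:densities}
The functions $\pi$ and $\mu$ are probability densities with respect to
$\Gamma$, with $\pi>0$ and $\pi\in C^2(\R^d)\cap\Dom(Q_2)$. For a constant
$C>0$, the rate
\[
  \kappa:=\frac{Q\pi+C\mu}{\pi}
\]
is nonnegative and locally bounded.
\end{assumption}

\begin{theorem}[Symmetric diffusions]\label{thm:diffusion}
If Assumptions~\ref{ass:process} and~\ref{ass:densities} hold, then $\pi$
is invariant for $X$.
\end{theorem}

\begin{proof}
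Paths are continuous and $\kappa$ is locally bounded, so \eqref{eq:K}
holds. For $\phi\in C_c^\infty(\R^d)$, symmetry and integration by parts in
\eqref{eq:div} give
$\langle Q_2\pi,\phi\rangle=\langle\pi,Q\phi\rangle
=\int\phi\,Q\pi\dd\Gamma$. Hence $Q_2\pi=Q\pi=\kappa\pi-C\mu$ almost
everywhere. If $f\ge0$ is bounded, measurable and compactly supported, then
\[
  \alpha\pi[Uf]-\pi[f]=\langle\pi,Q_2Uf\rangle=\langle Q_2\pi,Uf\rangle
  =\pi[\kappa\,Uf]-C\mu[Uf],
\]
where the last integral may be split because $\mu[Uf]<\infty$. This is
\eqref{eq:balance}, and monotone convergence removes the restriction on the
support of $f$. Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Theorem~16 of \citet{WPRS} is stated under their Assumptions 7, 8, 11
and~14. The first three already imply ours; their operator $L^0_2$ is
$-Q_2$. Their Assumption~14 can therefore be deleted. It requires $\pi$ to
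lie in the $\mathcal L^1(\Gamma)$-domain of $L^\kappa$, with
$L^\kappa\pi=C\mu$, and
\begin{equation}\label{eq:moment}
  \E^0_\mu\Big[\sup_{0\le t\le1}\kappa(Y_t)\,\e^{-K_t}\Big]<\infty .
\end{equation}
Nor have we used $\mu\in\Ltwo$, continuity of $\kappa$, or the regularity
of the transition density in their BASSA conditions.
\end{remark}

\subsection{Jump processes}

Let $P$ be a Markov kernel on $E$ and let $\lambda:E\to(0,\infty)$ be
measurable. Let $Y$ wait at $x$ for an $\mathrm{Exp}(\lambda(x))$ time and
then move according to $P(x,\cdot)$. Let $\pi>0$ and $\mu$ be probability
densities with respect to a $\sigma$-finite measure $m$. We suppose that the
measure $D\mapsto\pi[\lambda P1_D]$ has a density $\rho$ with respect to
$m$. If $P$ has a density $p$, as in \citet{WPRS}, we take
\[
  \rho(x)=\int\pi(y)\lambda(y)p(y,x)\,m(\mathrm dy).
\]

\begin{assumption}[Jump dynamics]\label{ass:jump}
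The process $Y$ is nonexplosive and $\pi[\lambda]<\infty$. For a constant
$C>0$, the rate
\[
  \kappa:=\frac{\rho-\lambda\pi+C\mu}{\pi}
\]
is finite and nonnegative.
\end{assumption}

\begin{theorem}[Jump processes]\label{thm:jump}
If Assumption~\ref{ass:jump} holds, then $X$ is a nonexplosive jump process
and $\pi$ is invariant for it.
\end{theorem}

\begin{proof}
In bounded time $Y$ makes finitely many jumps, so \eqref{eq:K} holds. Since
$T_n\to\infty$, the process $X$ also makes finitely many jumps in bounded
time. Let $f\ge0$ be bounded and measurable, and put $u:=Uf$. Conditioning
on the first jump of $Y$ gives $(\alpha+\lambda)u=f+\lambda Pu$. Integrate
against $\pi$ and use $\rho=(\lambda+\kappa)\pi-C\mu$:
\[
  \alpha\pi[u]+\pi[\lambda u]=\pi[f]+\int\rho u\dd m
  =\pi[f]+\pi[\lambda u]+\pi[\kappa u]-C\mu[u].
\]
Cancelling the finite term $\pi[\lambda u]$ gives \eqref{eq:balance}, and
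Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
Theorem~22 of \citet{WPRS} assumes in addition that $P$ has a density, that
$\kappa$ is locally bounded, and that $\pi[(\lambda+\kappa)^2]<\infty$.
Metropolis--Hastings kernels with a proposal density, which they discuss
separately, are covered directly here, since $\rho$ exists for them too.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Heavy-tailed regenerations}

On $\R$, let $\pi$ be the standard normal density and $\mu$ the standard
Cauchy density. If $Y$ is Brownian motion, then $\pi\in\Dom(Q_2)=H^2(\R)$
and
\[
  \kappa(x)=\frac{x^2-1}{2}+C\,\frac{\mu(x)}{\pi(x)} .
\]
The ratio $\mu/\pi$ is bounded away from zero, so $\kappa\ge0$ for large
$C$ and Theorem~\ref{thm:diffusion} applies. However $\mu[\kappa]=\infty$,
so \eqref{eq:moment} fails.

If instead $Y$ jumps at rate $\lambda=1$ according to a $\pi$-invariant
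kernel, then $\kappa=C\mu/\pi$. Theorem~\ref{thm:jump} applies although
$\pi[\kappa^2]=\infty$. Thus in both settings our hypotheses are strictly
weaker than the original ones.

\subsection{The formal equation is not enough}\label{sec:counter}

Let $E=\{0,1,2,\dots\}$ with counting measure, let $\lambda(n)=2^n$, and let
$P$ send $n$ to $\max(n-1,0)$. Take $\pi(n)=2^{-n-1}$ and $\mu=\delta_0$.
Then $\lambda\pi\equiv\frac12$, while $\rho(0)=1$ and $\rho(n)=\frac12$ for
$n\ge1$. So \eqref{eq:formal} holds pointwise, with the bounded rate
$\kappa=(1+2C)1_{\{0\}}$. Both $Y$ and $X$ are nonexplosive, but $X$ is
absorbed at $0$, and $\pi$ is not invariant. The condition
$\pi[\lambda]<\infty$ therefore cannot simply be omitted from
Assumption~\ref{ass:jump}.

\section{Conclusions}\label{sec:conclusions}

Invariance for both classes of Restore process follows from the two
cancellations in the proof of Theorem~\ref{thm:main}. No moment condition on
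$\kappa$ has to be imposed, because $U$ is applied to $\kappa\,Gf$ and never
to $\kappa$ alone: the bound $U(\kappa\,Gf)\le Uf$ holds however fast
$\kappa$ grows. To treat other local dynamics, such as nonreversible
diffusions or piecewise-deterministic processes, one has only to verify
\eqref{eq:balance}, which involves the resolvent of $Y$ and no other.

\appendix
\section{Necessity of the condition}

\begin{proposition}\label{prop:converse}
In the setting of Section~\ref{sec:process}, if a probability measure $\pi$
is invariant for $X$, then $\pi[\kappa]<\infty$ and \eqref{eq:balance} holds
with $C=\pi[\kappa]$.
\end{proposition}

\begin{proof}
Fix $\alpha>0$. Starting from
$1=\e^{-K_t}+\int_0^t\kappa(Y_s)\e^{-K_s}\dd s$, the argument for
\eqref{eq:kac} gives, for bounded measurable $f\ge0$,
\begin{equation}\label{eq:kac2}
  Uf=Gf+G(\kappa\,Uf).
\end{equation}
The case $f=1$ reads $G\kappa=1-\alpha G1$.

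Integrating \eqref{eq:renewal} against $\mu$ gives
$\alpha\mu[Rf]=\mu[Gf]/\mu[G1]$, where $\mu[G1]>0$ because $\tau>0$.
Integrating \eqref{eq:renewal} against $\alpha\pi$ and using invariance, we
then find
\[
  \pi[f]=\nu[Gf],\qquad\text{where}\quad \nu:=\alpha\pi+c\mu,\quad
  c:=\frac{\pi[1-\alpha G1]}{\mu[G1]}\in[0,\infty).
\]
This extends to all measurable $f\ge0$ by monotone convergence. Taking $f=1$
and $f=\kappa$ shows that $\pi[\kappa]=\nu[1-\alpha G1]=c$. Integrating
\eqref{eq:kac2} against $\nu$ now gives \eqref{eq:balance} with
$C=\pi[\kappa]$.
\end{proof}

\end{document}
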